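\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\res}{\mathbin{\llcorner}}

\begin{document}

\title[A short proof of quantitative minimality]{A short proof of the quantitative minimality of strictly stable extremal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
White showed that a compact submanifold which is strictly stable for an elliptic parametric functional minimizes among the homologous currents supported near it. Inauen and Marchese extended this to a neighbourhood in the flat norm, with a quadratic lower bound, by combining White's theorem with two penalized problems and the regularity theory for almost minimizers. We obtain their result from a single application of White's theorem, to an integrand which is slightly lowered away from the submanifold. The rest of the proof is a slicing argument and the homotopy formula.
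\end{abstract}

\maketitle

\section{Introduction}
If the origin is a strictly stable critical point of a smooth function $f$ on $\R^n$, then it is also one of $f(x)-\kappa|x|^2$, for small $\kappa>0$. Hence the qualitative principle that strictly stable points are local minimizers improves itself to the estimate $f(x)\geq f(0)+\kappa|x|^2$. For submanifolds, the qualitative principle is a theorem of White \cite{Wh}, recalled below as Theorem \ref{t:white}. It gives no rate of growth, and it says nothing about competitors which leave a thin tube around the submanifold. Both limitations were removed by Inauen and Marchese \cite[Theorem 1.1]{IM}. In this note we use the observation above to give a short proof of their result, in which $\F$ stands for the flat norm.

\begin{theorem}[Inauen--Marchese]\label{t:main}
Let $M^m$ be either $\R^m$ or a smooth compact Riemannian manifold,\footnote{As in \cite{IM}, one may also take any properly embedded $M\subset\R^d$ which is a Lipschitz retract of a tubular neighbourhood of fixed radius: this suffices for \eqref{e:iso}, and nothing else changes.} and let $F$ be a smooth elliptic parametric functional on $M$. Let $\Sigma^n\subset M$ be a smooth, compact, oriented, embedded submanifold, with or without boundary, which is critical and strictly stable for $F$. Then there are $\varepsilon,C>0$, depending only on $M$, $F$ and $\Sigma$, such that
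\begin{equation}\label{e:main}
F(S)\geq F(\Sigma)+C\,\F(S-\Sigma)^2
\end{equation}
for every integral current $S$ on $M$ which is homologous to $\Sigma$ and satisfies $\F(S-\Sigma)\leq\varepsilon$.
\end{theorem}

\subsection{Idea of the proof}
There are two independent steps.

In Section \ref{s:cut} we move $S$ into a thin tube. We take an optimal filling of $S-\Sigma$ and cut it along a level set of the distance from $\Sigma$. By the isoperimetric inequality, at some level the slice is much smaller than the part of $S$ which is discarded. The resulting competitor $T$ lies in the tube, and the energy saved, $F(S)-F(T)$, controls the mass of $S-T$.

In Section \ref{s:quant} we prove the estimate in the tube. Let $\rho$ be, roughly, the squared distance from $\Sigma$. For small $\kappa>0$ the submanifold $\Sigma$ is still strictly stable for the elliptic integrand $(1-\kappa\rho)F$, and White's theorem for this integrand reads
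\[
F(T)-F(\Sigma)\geq\kappa\int\rho(x)F(x,\vec T(x))\,d\|T\|(x).
\]
Sliding $T$ onto $\Sigma$ along normal geodesics shows that the right-hand side controls $\F(T-\Sigma)^2$.

\subsection{Comparison with results in the literature}
The proof in \cite{IM} follows the selection principle of Cicalese and Leonardi \cite{CL}. A first penalized problem, together with White's theorem and density bounds for almost minimizers, gives minimality in a flat neighbourhood. A second one, together with the interior and boundary regularity theory of Duzaar and Steffen \cite{DS}, reduces \eqref{e:main} to the case of graphs. We start from the same theorem of White, and we do not reprove it; its proof does use regularity theory. However, our passage from it to Theorem \ref{t:main} needs no penalization, no lower semicontinuity of $F$, and no regularity theory. No result of \cite{IM} is assumed.

For hypersurfaces, qualitative results with no restriction on the support of the competitors are due to Morgan and Ros \cite{MR} and to Marques and Neves \cite[\S6]{MN}. The latter replace the competitor by a constrained minimizer outside a tube. Their method has been adapted to free boundaries in \cite[\S6]{JZZ} and to anisotropic surfaces in three-manifolds in \cite[Proposition 6.1]{JZ}. Quadratic estimates for area minimizing hypersurfaces were proved by De Philippis and Maggi \cite{DPM}.

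Several of our ingredients have precedents. The optimal filling and the competitor obtained by cutting it appear in \cite[\S3]{IM}. There the level is chosen by averaging, which costs an error linear in $\F(S-\Sigma)$. We choose it by a differential inequality, as in Almgren's truncation argument for clusters (see \cite{Alm} and \cite[Chapter 29]{Mag}), and no error arises. A conformal factor built from the squared distance is a known way to shift the spectrum of the Jacobi operator; see \cite[Proposition 2.3]{IMN}, where it serves to make a minimal hypersurface nondegenerate. Finally, our concluding use of the Cauchy--Schwarz inequality is familiar from proofs by calibration, such as those for cones in \cite{DPM,Niu}.

\section{Notation and preliminaries}
Throughout, $1\leq n<m$. For $t\geq0$ we write $N_t:=\{x\in M:\operatorname{dist}(x,\Sigma)\leq t\}$, which is a compact set, and $N_t^c:=M\setminus N_t$.

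\subsection{Integral currents}
All currents are currents on $M$. An integral current is an integer rectifiable current of finite mass whose boundary has the same properties. We denote by $\M(T)$, $\|T\|$ and $\vec T$ its mass, mass measure and orientation. We say that $T$ is \emph{homologous to $\Sigma$ in $A$} if $T-\Sigma=\partial Q$ for an integral current $Q$ supported in $A$. The flat norm of an integral current $Z$ is
\begin{equation}\label{e:flat}
\F(Z):=\min\{\M(P)+\M(Q):\ Z=P+\partial Q,\ \ P,Q\text{ integral}\}.
\end{equation}
It satisfies the triangle inequality, $\F(Z)\leq\M(Z)$ and $\F(\partial Q)\leq\M(Q)$. The minimum is attained by the compactness theorem \cite[27.3]{Sim}, because $P$, $Q$, $\partial P=\partial Z$ and $\partial Q=Z-P$ have bounded mass along a minimizing sequence. We need three more textbook facts.

\smallskip
\emph{Isoperimetric inequality} (\cite[4.2.10, 4.4.2]{Fed}, \cite[\S\S29--30]{Sim}). There is $\gamma\geq1$, depending on $M$ and $n$, such that
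\begin{equation}\label{e:iso}
\F(Z)^{\frac n{n+1}}\leq\gamma\,\M(Z)\qquad\text{for every integral $n$-cycle $Z$.}
\end{equation}
Indeed, if $M\subset\R^d$ isometrically, the deformation theorem fills $Z$ with mass at most $c\,\M(Z)^{(n+1)/n}$, within distance $c\,\M(Z)^{1/n}$ of its support. If $\M(Z)$ is below a fixed threshold, this filling can be retracted onto $M$. Above the threshold, \eqref{e:iso} follows from $\F(Z)\leq\M(Z)$.

\smallskip
\emph{Slicing} (\cite[4.2.1]{Fed}, \cite[\S28]{Sim}). Let $Q$ be an integral $(n+1)$-current and let $v(t):=\M(Q\res N_t^c)$. For almost every $t>0$ the current $Q\res N_t$ is integral, and
\begin{equation}\label{e:slice}
\partial(Q\res N_t)=(\partial Q)\res N_t+\sigma_t,\qquad\text{where}\quad\M(\sigma_t)\leq-v'(t).
\end{equation}

\smallskip
\emph{Homotopy formula} (\cite[4.1.9]{Fed}, \cite[\S26]{Sim}). Let $Z$ be an integral $n$-cycle with compact support in an open set $V$. Let $h:[0,1]\times V\to M$ be smooth, with $\|D_xh\|\leq L$ on $[0,1]\times\operatorname{spt}Z$. Then $R:=h_\sharp([0,1]\times Z)$ is integral, and
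\begin{equation}\label{e:homotopy}
\partial R=h(1,\cdot)_\sharp Z-h(0,\cdot)_\sharp Z,\qquad
\M(R)\leq L^n\int\sup_s|\partial_sh(s,x)|\,d\|Z\|(x).
\end{equation}

\subsection{Parametric integrands}
A parametric integrand is a continuous function $F(x,\tau)$ of $x\in M$ and $\tau\in\Lambda_n(T_xM)$ which is positively one-homogeneous in $\tau$ and, for some $\Lambda\geq1$, satisfies
\begin{equation}\label{e:bounds}
\Lambda^{-1}|\tau|\leq F(x,\tau)\leq\Lambda|\tau|.
\end{equation}
It is called smooth if it is smooth where $\tau\neq0$. The functional $F(T):=\int F(x,\vec T)\,d\|T\|$ is additive on currents concentrated on disjoint sets. It is subadditive on rectifiable currents, since the orientations of two of them agree up to sign almost everywhere on their overlap.

The integrand is \emph{elliptic} if there is $c>0$ such that, for each $x$, the constant integrand $F_x:=F(x,\cdot)$ on $T_xM$ satisfies
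\[
F_x(T)-F_x(D)\geq c\,(\M(T)-\M(D))
\]
for all compactly supported integral $n$-currents $T,D$ with $\partial T=\partial D$ and $D$ a region in an $n$-plane. All we use of this definition is that ellipticity is preserved when $F$ is multiplied by a smooth function of $x$ with values in $[\frac12,1]$.

\subsection{Stability}
Given a smooth normal field $X$ on $\Sigma$ which vanishes on $\partial\Sigma$, let $\Sigma_s$ be the image of $\Sigma$ under $p\mapsto\exp_p(sX(p))$. The submanifold $\Sigma$ is \emph{critical and strictly stable} for $F$ if there is $\mu>0$ such that, for every such $X$,
\begin{equation}\label{e:stable}
\frac d{ds}\Big|_{s=0}F(\Sigma_s)=0,\qquad
\frac{d^2}{ds^2}\Big|_{s=0}F(\Sigma_s)\geq\mu\int_\Sigma|X|^2\,d\cH^n.
\end{equation}
The inequality says precisely that the Dirichlet eigenvalues of the Jacobi operator are at least $\mu$. The following is \cite[Theorem 2]{Wh}, without its uniqueness assertion, which we do not need.

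\begin{theorem}[White]\label{t:white}
Let $\Sigma\subset M$ be a smooth, compact, oriented, embedded submanifold, with or without boundary, which is critical and strictly stable for a smooth elliptic parametric functional $G$. Then there is $r>0$ such that $G(T)\geq G(\Sigma)$ for every integral current $T$ homologous to $\Sigma$ in $N_r$.
\end{theorem}

\section{Proof of Theorem \ref{t:main}: Reduction to a tubular neighbourhood}\label{s:cut}
In this section the only assumption needed on the integrand is \eqref{e:bounds}.

\begin{proposition}\label{p:cut}
For every $r\in(0,1]$ there is $\varepsilon\in(0,1)$ with the following property. If $S$ is an integral current with $\partial S=\partial\Sigma$ and $\F(S-\Sigma)\leq\varepsilon$, then there is an integral current $T$, homologous to $\Sigma$ in $N_r$, such that
\begin{equation}\label{e:cut}
\M(S-T)\leq4\Lambda\,\big(F(S)-F(T)\big).
\end{equation}
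\end{proposition}

\begin{proof}
Set $K:=3(n+1)\Lambda^2\gamma$ and fix $0<\varepsilon<(r/K)^{n+1}$. Let $S-\Sigma=P+\partial Q$ be optimal in \eqref{e:flat}. Then $P$ is a cycle, and
\[
\M(P)+\M(Q)=\F(S-\Sigma)\leq\F(P)+\M(Q).
\]
Hence \eqref{e:iso} gives $\M(P)^{n/(n+1)}\leq\gamma\M(P)$. Since $\M(P)\leq\varepsilon<\gamma^{-(n+1)}$, this forces $P=0$. Thus $\partial Q=S-\Sigma$ and $\M(Q)=\F(S-\Sigma)$.

Let $v$ and $\sigma_t$ be as in \eqref{e:slice}. From now on we consider only levels $t\in(0,r)$ at which \eqref{e:slice} holds. The current
\[
T_t:=\Sigma+\partial(Q\res N_t)=S\res N_t+\sigma_t
\]
is homologous to $\Sigma$ in $N_r$. With $a(t):=\M(S\res N_t^c)$ and $b(t):=\M(\sigma_t)$, we have
\begin{equation}\label{e:ab}
\M(S-T_t)\leq a(t)+b(t),\qquad F(S)-F(T_t)\geq\Lambda^{-1}a(t)-\Lambda b(t).
\end{equation}
If $2\Lambda^2b(t)\leq a(t)$ for some $t$, then $\M(S-T_t)\leq2a(t)$ and $F(S)-F(T_t)\geq a(t)/(2\Lambda)$, so $T:=T_t$ satisfies \eqref{e:cut}.

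Suppose instead that $a<2\Lambda^2b$ almost everywhere in $(0,r)$. Then $-v'\geq b>0$ almost everywhere, so the nonincreasing function $v\geq0$ is positive on $(0,r)$. The optimality of $Q$ gives
\[
\M(Q)=\F(S-\Sigma)\leq\F(S-T_t)+\M(Q\res N_t),
\]
that is, $v(t)\leq\F(S-T_t)$. Applying \eqref{e:iso} to the cycle $S-T_t$ and using \eqref{e:ab}, we find
\[
v^{\frac n{n+1}}\leq\gamma(a+b)\leq3\Lambda^2\gamma\,b\leq-3\Lambda^2\gamma\,v'
\qquad\text{almost everywhere in }(0,r).
\]
So the nonincreasing function $w:=v^{1/(n+1)}$ satisfies $-w'\geq1/K$ almost everywhere in $(0,r)$, and
\[
\varepsilon^{\frac1{n+1}}\geq w(0)\geq\int_0^r(-w')\,dt\geq\frac rK.
\]
This contradicts the choice of $\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{t:main}: Quantitative estimate}\label{s:quant}

\begin{proposition}\label{p:tube}
Under the assumptions of Theorem \ref{t:main}, there are $r\in(0,1]$ and $C_0>0$ such that every integral current $T$ homologous to $\Sigma$ in $N_r$ satisfies $F(T)\geq F(\Sigma)$ and
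\begin{equation}\label{e:tube}
\F(T-\Sigma)^2\leq C_0\,\M(T)\,\big(F(T)-F(\Sigma)\big).
\end{equation}
\end{proposition}

\begin{proof}
Prolong $\Sigma$ slightly across its boundary, in any way, to a smooth embedded $n$-dimensional submanifold $\Sigma'$ without boundary (so $\Sigma'=\Sigma$ if $\partial\Sigma=\emptyset$). On an open tubular neighbourhood $V$ of $\Sigma'$ we can write
\[
x=\exp_{\pi(x)}\xi(x),
\]
where $\pi(x)\in\Sigma'$, the vector $\xi(x)$ is normal to $\Sigma'$ at $\pi(x)$, both are smooth in $x$, and $\xi=0$ on $\Sigma'$. Choose a smooth function $\rho:M\to[0,1]$ which equals $|\xi|^2$ in a neighbourhood of $\Sigma$. With $\mu$ as in \eqref{e:stable}, define
\[
G(x,\tau):=(1-\kappa\rho(x))\,F(x,\tau),\qquad\kappa:=\min\Big\{\frac12,\frac\mu{4\Lambda}\Big\}.
\]
This is a smooth elliptic integrand, and $G(\Sigma)=F(\Sigma)$. For $X$ as in \eqref{e:stable} and small $s$ we have $\rho(\exp_p(sX(p)))=s^2|X(p)|^2$, whence
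\[
G(\Sigma_s)=F(\Sigma_s)-\kappa s^2\int_\Sigma|X|^2F(p,\vec\Sigma)\,d\cH^n+O(s^3).
\]
So \eqref{e:stable} holds for $G$, with $\mu-2\kappa\Lambda\geq\mu/2$ in place of $\mu$. Let $r$ be given by Theorem \ref{t:white} for $G$, and decrease it so that $r\leq1$, $N_r\subset V$ and $\rho=|\xi|^2$ on $N_r$.

Now let $T-\Sigma=\partial Q$, with $Q$ integral and supported in $N_r$. Since $G(T)\geq G(\Sigma)=F(\Sigma)$,
\begin{equation}\label{e:height}
F(T)-F(\Sigma)\geq F(T)-G(T)\geq\frac\kappa\Lambda\int|\xi|^2\,d\|T\|\geq0.
\end{equation}

The homotopy $h(s,x):=\exp_{\pi(x)}(s\xi(x))$ joins $\pi$ to the identity, and $|\partial_sh|=|\xi|$. Let $L$ bound $\|D_xh\|$ on $[0,1]\times N_r$. As $D\pi$ has rank $n$ and $Q$ has dimension $n+1$, we have $\pi_\sharp Q=0$, hence $\pi_\sharp(T-\Sigma)=0$. Therefore \eqref{e:homotopy} provides a filling of $T-\Sigma$, and
\[
\F(T-\Sigma)\leq L^n\int|\xi|\,d\|T-\Sigma\|=L^n\int|\xi|\,d\|T\|
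\leq L^n\Big(\M(T)\int|\xi|^2\,d\|T\|\Big)^{1/2},
\]
where the equality holds because $\xi$ vanishes on $\Sigma$. Together with \eqref{e:height}, this is \eqref{e:tube} with $C_0=L^{2n}\Lambda/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $r$ and $C_0$ from Proposition \ref{p:tube}, and then $\varepsilon$ from Proposition \ref{p:cut}. Given $S$ as in the theorem, let $T$ be the current provided by Proposition \ref{p:cut}, and set $\delta:=F(S)-F(\Sigma)$. The two propositions give $F(\Sigma)\leq F(T)\leq F(S)$, so both $F(S)-F(T)$ and $F(T)-F(\Sigma)$ lie in $[0,\delta]$.

If $\delta\leq1$, then $\M(T)\leq A:=\Lambda(F(\Sigma)+1)$, and by \eqref{e:cut} and \eqref{e:tube}
\[
\F(S-\Sigma)\leq\M(S-T)+\F(T-\Sigma)\leq4\Lambda\delta+\sqrt{C_0A\delta}
\leq\big(4\Lambda+\sqrt{C_0A}\big)\sqrt\delta.
\]
If $\delta>1$, the resulting bound is trivial, because $\F(S-\Sigma)\leq\varepsilon<1$. This proves \eqref{e:main} with $C=(4\Lambda+\sqrt{C_0A})^{-2}$.
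\end{proof}

\subsection{Final remark}
The proof of Proposition \ref{p:cut} does not use the smoothness of $\Sigma$. It applies to any compactly supported integral current, with $N_t$ defined by the distance from its support, and to any parametric integrand, elliptic or not. So in this generality a homological minimizer in a neighbourhood of its support is a minimizer in a flat neighbourhood. Uniqueness is inherited as well, since by \eqref{e:cut} the equality $F(S)=F(T)$ forces $S=T$.

\end{document}
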